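# Scaling spectra in magnetic hydrodynamics are not universal: a proof without the ε-expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact stationary Fokker–Planck equation is applied to three-dimensional stochastic magnetic hydrodynamics, with the Lorentz force retained. It is proved that, for power-law pumping of both fields with $3/2<\varepsilon<2$, the scaling spectra of the renormalization group cannot hold with amplitudes independent of the integral scale, even as upper bounds. For pumping concentrated at the integral scale, either the Kolmogorov bounds fail in the same way, or the small-scale fields become exactly constant along the local magnetic field. No expansion, closure or regularity hypothesis is used.

## 1. Introduction

The renormalization group (RG) predicts the exponents of turbulent spectra. It does not decide whether their amplitudes stay bounded when the integral scale grows. That question is usually treated by the short distance expansion, with operator dimensions calculated at small $\varepsilon$ and then extrapolated. Here it is treated directly at finite $\varepsilon$.

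Stochastic magnetic hydrodynamics (MHD) is described by

$$
\begin{aligned}
\partial_t v+(v\cdot\nabla)v&=\nu\Delta v-\nabla p+(\theta\cdot\nabla)\theta+f^v,\\
\partial_t\theta+(v\cdot\nabla)\theta&=\nu'\Delta\theta+(\theta\cdot\nabla)v+f^\theta .
\end{aligned}\tag{1}
$$

The velocity $v$ and the magnetic field $\theta$ are transverse and have zero mean in a periodic cube of side $L=2\pi/m$. The constants $\nu,\nu'>0$ are arbitrary and fixed. The forces are Gaussian, with correlator $\delta(t-t')L^{-3}\sum_kD(k)e^{ik\cdot(x-x')}$, where $k\in m\mathbb Z^3$, $0<|k|\le k_{\max}$, and

$$
D^{vv}=D_1P(k)\,k^{1-2\varepsilon},\qquad D^{\theta\theta}=D_2P(k)\,k^{1-2\varepsilon'},\qquad \varepsilon'=a\varepsilon .\tag{2}
$$

Here $P$ is the transverse projector, $D_1\ge0$, $D_2>0$ and $0<\varepsilon,\varepsilon'<2$. The cross correlator may be any transverse matrix, continuous at $k\ne0$, for which $D\ge0$. The energy input $W_m=\frac12L^{-3}\sum_k\operatorname{tr}D$ has a finite limit $W$ as $m\to0$.

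We also treat *large-scale pumping*, to which the values $\varepsilon=\varepsilon'=2$ are assigned. In this case the forces are supported in $|k|\le\mathrm{const}\cdot m$, and $D^{\theta\theta}$ is $P$ times a radial function. Both energy inputs are independent of $m$, and the magnetic one is positive.

Let $\mathcal L$ be the Itô generator of (1). An *observable* is a smooth function of finitely many Fourier modes with bounded first and second derivatives. A *stationary state* is any translation invariant probability distribution such that

$$
\nu\langle|\nabla v|^2\rangle+\nu'\langle|\nabla\theta|^2\rangle\le W_m,\tag{3}
$$

$$
\langle\mathcal LF\rangle=0\quad\text{for every observable }F.\tag{4}
$$

Such states are obtained as usual (cf. [1]). One averages invariant measures of Galerkin truncations over translations, and removes the truncation using (3) and the moment bounds for the energy at fixed $L$. Uniqueness is not needed.

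The RG analysis of [2–4] found two scaling regimes, kinetic and magnetic. In both, Galilean invariance and the nonrenormalization of the forces express the dimensions of the fields in (1) through the dimension $\Delta_\omega$ of frequency:

$$
\Delta_v=\Delta_\omega-1,\qquad \Delta_\theta=2-\varepsilon'-\Delta_\omega/2 .\tag{5}
$$

The predicted energy spectra are $E_\phi(k)\propto k^{-1+2\Delta_\phi}$, $\phi=v,\theta$. In the kinetic regime $\Delta_\omega=2-2\varepsilon/3$.

Wolchenkov [5] calculated one-loop dimensions of quadratic and cubic composite operators. Some are negative at $\varepsilon=2$, from which he concluded that the spectra depend on $m$. For a passive magnetic field in a Gaussian white-in-time flow, such a dependence was found exactly for the pair correlator [6], and in one and two loops for higher correlators [7, 8]. The two-loop calculation was later extended to kinematic MHD turbulence [9]. In [6–9] the Lorentz force is omitted. For the full equations, a recent functional RG closure gives a departure from the Kolmogorov exponent once the coupling to the large-scale field is resummed [10]. The conclusions of [5, 9, 10] rest on truncations, and five-loop results for the Navier–Stokes equation in high dimension cast doubt on the continuation to finite $\varepsilon$ [11]. I know of no earlier proof of nonuniversality for the system (1).

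To formulate the question, put

$$
\Omega_\phi(K)=\sum_{|k|\le K}k^2\langle|\phi_k|^2\rangle=2\int_0^Kk^2E_\phi(k)\,dk .
$$

Universality of the scaling spectra implies, at the least, that for some $C_0$ and $k_0>0$

$$
\limsup_{m\to0}\Omega_\phi(K)\le C_0K^{2+2\Delta_\phi},\qquad 0<K\le k_0,\quad\phi=v,\theta .\tag{6}
$$

We shall prove that **for the pumping (2), the bounds (6) are false for every sequence of stationary states** whenever

$$
|\Delta_\omega-1|<2\varepsilon'-3 .\tag{7}
$$

This condition says that $\Delta_\theta<0$ and $\Delta_v+\Delta_\theta<0$. For the kinetic exponents with $a=1$ it holds throughout $3/2<\varepsilon<2$.

The physical mechanism is known. A large-scale field decorrelates counterpropagating Alfvén waves [12]. The waves are then scattered only by modes that are constant along the field, and they keep their parallel wave number [13]. Rigorous results on fast-wave limits exist in a fixed box with an imposed field or rotation [14, 15]. Here no field is imposed, the volume grows, and only second moments are controlled. We show that (6) itself forces $|\theta|\to\infty$. The waves then use up the whole energy input, nothing is left to scatter them, and the resulting spectrum violates (6).

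## 2. The limit of infinite integral scale in the model of magnetic hydrodynamics

In this section we assume (7), and assume that (6) holds along a sequence of stationary states with $m\to0$. Either kind of pumping is allowed. Put $h=-\Delta_\theta$, so that $0<h<1$ and $0<\Delta_\omega<2$. By (3) the functions $\Omega_\phi$ are uniformly bounded, so (6) extends to all $K>0$ with a larger constant. Constants $C$ never depend on $m$.

Let $j$ be a radial kernel with smooth Fourier transform $0\le\hat j\le1$, equal to 1 for $|k|\le1/2$ and to 0 for $|k|\ge1$. We write

$$
j_R(x)=R^{-3}j(x/R),\quad f_R=j_R*f,\quad \bar f=f_1,\quad \delta_yf=f(\cdot+y)-f,\quad B=\bar\theta .
$$

Fields without an argument are taken at $x=0$. We also fix a smooth cutoff $0\le c(t)\le1$, equal to 1 for $t\le1$ and to 0 for $t\ge2$.

**Removal of sweeping.** Evaluating an observable $F$ on translated fields gives a function of $x$. If $V$ is a filtered transverse field, then $V\cdot\nabla F$ has zero integral over the cube. Homogeneity and (4) give

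$$
\langle(\mathcal L+V\cdot\nabla)F\rangle=0 .\tag{8}
$$

**The filtered induction equation.** From (1),

$$
(\mathcal L+v_R\cdot\nabla)\theta_R=(\theta_R\cdot\nabla)v_R+q_R,\qquad
(q_R)_i=\partial_s\big[\tau(\theta_s,v_i)-\tau(v_s,\theta_i)\big]+\nu'\Delta(\theta_R)_i .\tag{9}
$$

Here, by the commutator identity of [16],

$$
\tau(f,g)\equiv(fg)_R-f_Rg_R=\int j_R\,\delta_yf\,\delta_yg\,dy-\int j_R\,\delta_yf\,dy\int j_R\,\delta_yg\,dy .
$$

Put $K_l=2^l/R$. Split both fields into the ball $|k|\le K_1$ and the shells $K_{l-1}<|k|\le K_l$, $l\ge2$. Pieces whose indices differ by more than one do not contribute to $\tau$. The increment of the $l$-th piece of $\phi$ has root mean square at most $C(1+|y|/R)\,\Omega_\phi(K_l)^{1/2}/K_l$. The spectrum of $\tau$ lies in $|k|\le2/R$, so a derivative costs a factor $C/R$. Hence

$$
\langle|q_R|\rangle\le\frac CR\Big[\Omega_\theta(1/R)^{1/2}+\sum_{l\ge1}K_l^{-2}\,\Omega_v(K_l)^{1/2}\Omega_\theta(K_l)^{1/2}\Big].
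$$

The terms of the series are dominated by $CK_l^{-2}$. Using (6) and $\Delta_v+\Delta_\theta<0$, we obtain

$$
\langle|q_1|\rangle\le C,\qquad\limsup_{m\to0}\langle|q_R|\rangle\le CR^{h-\Delta_\omega}\quad(R\ge1).\tag{10}
$$

**The magnetic field tends to infinity.** By cubic symmetry, the noise acting on $\theta_R$ has covariance $S_R\delta_{is}$. For large $R$, the limit of $S_R$ is at least a positive multiple of $R^{2\varepsilon'-4}=R^{2h-\Delta_\omega}$.

The function $F(X)=\ln(\lambda^2+|X|^2)$ on $\mathbb R^3$ satisfies

$$
\Delta F\ge\frac2{\lambda^2+|X|^2},\qquad|\nabla F|\le\frac1\lambda,\qquad|X||\nabla F|\le2 .
$$

Substituting $F(\theta_R)$ and $V=v_R$ in (8) gives

$$
S_R\Big\langle\frac1{\lambda^2+|\theta_R|^2}\Big\rangle\le2\langle|\nabla v_R|\rangle+\frac{\langle|q_R|\rangle}\lambda .
$$

Take $\lambda=tR^h$ with $0<t<1$. By (6), $\limsup\langle|\nabla v_R|\rangle\le CR^{-\Delta_\omega}$. Together with (10) this yields

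$$
\limsup_{m\to0}\operatorname{Prob}\{|\theta_R|\le tR^h\}\le Ct .\tag{11}
$$

We must still exclude the possibility that $\theta_R$ is large only because of rare regions of strong field. Pass to a subsequence along which the law of $|B|$ converges on $[0,\infty]$. Let $p(M)$ be the limiting mass of $[0,M]$, taken at continuity points, and put $p_\infty=\lim_{M\to\infty}p(M)$. For $M'>M$, homogeneity and (3) give

$$
\limsup_{m\to0}\operatorname{Prob}\{|B(0)|\le M<|B(y)|\}\le p(M')-p(M)+\frac{C|y|^2}{(M'-M)^2}.
$$

The left side is therefore at most $p_\infty-p(M)$. Summing (6) over octaves gives $\limsup\langle|\delta_yB|^2\rangle\le C|y|^{2h}$. By the Schwarz inequality,

$$
\limsup_{m\to0}\big\langle\mathbf 1_{|B(0)|\le M}\,|B(y)|\big\rangle\le M+C|y|^h\big(p_\infty-p(M)\big)^{1/2}.
$$

Before the limit this mean is bounded by $M+C|y|$, so the estimate may be integrated against $|j_R(y)|$. Since $\theta_R=j_R*B$ for $R\ge2$, Markov's inequality and (11) give

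$$
p(M)\le Ct+\frac Ct\Big[MR^{-h}+\big(p_\infty-p(M)\big)^{1/2}\Big].
$$

Let $R\to\infty$, then $M\to\infty$, then $t\to0$. We find $p_\infty=0$. The subsequence was arbitrary, so

$$
|B|\to\infty\quad\text{in probability.}\tag{12}
$$

**The limiting ensemble.** Introduce the Elsässer fields, their local fluctuations and the direction of the field:

$$
z^\pm=v\pm\theta,\qquad u^\pm(x)=z^\pm(x)-\bar z^\pm(0),\qquad n=B/|B| .
$$

At $B=0$ the unit vector $n$ is chosen arbitrarily. By (3), $\langle|u^\pm(x)|^2\rangle\le C(1+|x|^2)$. Thus $u^\pm$ are bounded in mean square in the Sobolev space $H^1$ with weight $(1+|x|)^{-6}$. This space embeds compactly in $\mathcal H=L^2((1+|x|)^{-8}dx)$. Along a subsequence, the laws of $(n,u^+,u^-)$ therefore converge on $S^2\times\mathcal H\times\mathcal H$.

Denote the limiting mean by $\mathsf E$, and the mean conditioned on $n$ by $\mathsf E_n$. Statements about $\mathsf E_n$ are understood for almost every $n$. By lower semicontinuity, (3) holds for $\mathsf E$ with right side $W$.

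Translations act by $T_yu=u(\cdot+y)-\bar u(y)$. By (12) and (3), $n(y)-n(0)\to0$ in probability, so $\mathsf E_n$ is translation invariant. By (6), the limiting spectral measure of $\nabla u^\pm$ gives the ball $|k|\le K$ a mass bounded by a positive power of $K$. In particular it has no atom at zero, and under $\mathsf E_n$ there is a spectral representation

$$
u^\pm(x)=\int\big(e^{ik\cdot x}-\hat j(k)\big)Z^\pm(dk).\tag{13}
$$

Let $\gamma_l^2$ be the conditional spectral mass of the gradients in the shell $2^{-l}<|k|\le2^{1-l}$. The means $\mathsf E\gamma_l^2$ decrease geometrically, so

$$
\sum_{l\ge1}\gamma_l<\infty .\tag{14}
$$

Let $w^\pm$ be the part of (13) carried by the plane $k\cdot n=0$. These *slow fields* are transverse and constant along $n$. We call $u^\pm-w^\pm$ the *waves*.

By a *test field* $\varphi$ we mean a real transverse field whose Fourier transform is smooth and compactly supported away from zero. Put $\mathcal L^\pm=\mathcal L+\bar z^\mp\cdot\nabla$, $\mu=(\nu+\nu')/2$ and $\mu'=(\nu-\nu')/2$. With $(z,\varphi)=\int z\cdot\varphi\,dx$, equations (1) and (9) give

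$$
\mathcal L^\pm(z^\pm,\varphi)=b^\pm(\varphi)\equiv\int u_s^\mp u_i^\pm\,\partial_s\varphi_i\,dx+(\mu u^\pm+\mu'u^\mp,\Delta\varphi),\tag{15}
$$

$$
\mathcal L^+B=(B\cdot\nabla)\bar z^-+q_1,\qquad\mathcal L^+=\mathcal L^--2B\cdot\nabla .\tag{16}
$$

The large field has dropped out of (15), so $\langle|b^\pm(\varphi)|\rangle\le C$.

**The Elsässer fields can be translated separately.** By (12) we can choose $M=M(m)\to\infty$ with $\operatorname{Prob}\{|B|\le2M\}\to0$. Let $g$ be a smooth function on the sphere, and put

$$
\chi=1-c(|B|/M),\qquad H=\frac{\chi\,g(n)}{|B|},\qquad G=e^{i(z^+,\varphi)},\qquad G'=e^{i(z^-,\psi)} .
$$

Then $|H|$, $(1+|B|)|\partial_BH|$ and $|\partial_B^2H|$ are all $O(1/M)$. By (10) and (16), $\langle|\mathcal L^+H|\rangle=O(1/M)$. The identity $\langle\mathcal L^+(HGG')\rangle=0$ reads

$$
2\langle\chi\,g\,G\,n\cdot\nabla G'\rangle=\langle HG'\mathcal L^+G+HG\,\mathcal L^-G'+GG'\mathcal L^+H\rangle+O(1/M),
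$$

where the last term collects the mixed Itô terms. The whole right side is $O(1/M)$. The expression averaged on the left is bounded in mean square, so we may pass to the limit. Since $g$ is arbitrary, $\mathsf E_n[G\,n\cdot\nabla G']=0$. This holds first for a countable dense set of test fields, and then for all of them by continuity.

Applying this to the translates of $\psi$ shows that the characteristic functional of $(u^+,T_{sn}u^-)$ does not depend on $s$. By (13), test fields determine $u^\pm$. Hence

$$
(u^+,T_{sn}u^-)\ \text{and}\ (u^+,u^-)\ \text{have the same law under }\mathsf E_n .\tag{17}
$$

By (13), the average of $T_{sn}u^-$ over a long interval of $s$ tends to $w^-$ in mean square in $\mathcal H$. Therefore $u^-$ may be replaced by $w^-$ in every mean below that is linear in $u^-$.

**The limiting Fokker–Planck equation.** Let $D^\pm(k)$ be the limiting spectral density of $f^v\pm f^\theta$ at $k\ne0$. It vanishes for large-scale pumping. Let $Q(\varphi)$ be the quadratic form defined by $D^+$.

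The quadratic term of (15) need not be uniformly integrable, so the passage to the limit requires a cutoff. Let $\Pi$ be a smooth band filter, with symbol between 0 and 1, equal to 1 for $1/K\le|k|\le K$. Let $b_K$ be $b^+$ with $u^+$ replaced by $\Pi u^+$ in the quadratic term. That term is unchanged when a constant is added to $u^+$, so

$$
\langle|b^+(\varphi)-b_K(\varphi)|\rangle\le C\big[(\Omega_v+\Omega_\theta)(1/K)\big]^{1/2}+C/K .\tag{18}
$$

By (6), this error vanishes as $m\to0$ and then $K\to\infty$. By Fatou's lemma it also vanishes under $\mathsf E$ as $K\to\infty$.

Now put

$$
N=\int(1+|x|)^{-8}\big(1+|\Pi z^+(x)|^2\big)^{1/2}dx .
$$

Each component of $\Pi z^+(x)$ is the pairing of $z^+$ with a translate of a fixed test field. By (15), its drift has mean modulus at most $C_K(1+|x|)^2$. So $\langle|\mathcal L^+N|\rangle\le C_K$, and the noise acting on $N$ has bounded variance. Since $\Pi z^+$ is band limited, $|\Pi z^+(x)|\le C_K(1+|x|)^8N$.

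Apply $\langle\mathcal L^+F\rangle=0$ to $F=\chi\,g(n)\,c(N/T)\,G$. There are four kinds of terms.

- Terms with a derivative of $c(N/T)$ are bounded by $C_K/T$.
- Terms with a derivative of $\chi g$ tend to zero with $m$, except the one in which the drift $(B\cdot\nabla)\bar z^-$ acts on $g$. Indeed, the mean of each is either $O(1/M)$ or bounded by $C\langle\mathbf 1_{|B|\le2M}|\nabla\bar z^-|\rangle$.
- The exceptional term contains $\nabla_ng\cdot(n\cdot\nabla)\bar u^-$ and is bounded in mean square.
- In the term containing $\mathcal L^+G$, we replace $b^+$ by $b_K$ with the error (18). On $N\le2T$ we have $|b_K|\le C_{K,T}(\|u^+\|_{\mathcal H}+\|u^-\|_{\mathcal H})$, which is bounded in mean square.

We can therefore let $m\to0$, then $T\to\infty$, then $K\to\infty$. The exceptional term vanishes by (17), since $(n\cdot\nabla)w^-=0$. Using (17) also in $b^+$, we obtain

$$
\mathsf E_n\Big[e^{i(u^+,\varphi)}\Big(ib(\varphi)-\tfrac12Q(\varphi)\Big)\Big]=0,\qquad
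b(\varphi)=\int w^-_su^+_i\partial_s\varphi_i\,dx+(\mu u^++\mu'w^-,\Delta\varphi).\tag{19}
$$

The same holds with the two signs interchanged.

**Energy balance of the waves.** We next show that the waves dissipate exactly the energy they receive. The formal energy identity contains a cubic mean that need not exist, so we localize it.

Choose $n=e_3$ and write $w=w^-$, a function of $x_\perp=(x_1,x_2)$. Let $A(k_3)$ be real, even, smooth and compactly supported away from zero. The field $\zeta=A(-i\partial_3)u^+$ is homogeneous, and $\mathsf E_n(|\zeta|^2+|\nabla\zeta|^2)<\infty$. Put $\xi=\zeta_r$, with $r$ so small that the filter equals 1 on all forced modes.

The operator $A$ commutes with multiplication by $w$ and annihilates $w$. Thus the drift assigned to $\xi$ by (19) is $-P(w\cdot\nabla\zeta)_r+\mu\Delta\xi$.

For $\rho\ge1$ introduce the weights

$$
\eta=C\rho^{-3/2}(1+x^2/\rho^2)^{-6},\qquad\eta_1=(1+x^2/\rho^2)^2\eta,\qquad\sigma=\rho^{-1}(1+x_\perp^2/\rho^2)^{-2},
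$$

with $\int\eta^2dx=1$. They satisfy $|\nabla\eta|\le C\eta/\rho$, $\eta\le\rho\sigma\eta_1$ and $\int\eta_1^2dx+\int\sigma^2dx_\perp\le C$.

Put $Y=\int\eta^2|\xi|^2dx$, and let $\Phi'(Y)=c(Y/T)$. By Fourier superposition, (19) gives the Fokker–Planck identity for smooth compactly supported functions of finitely many values $\xi(x)$. Riemann sums extend it to $\Phi(Y)$. Dominated convergence applies here because $\Phi'$ has compact support and the drift of $\xi(x)$ is bounded by $C_r(1+|x|)^8(1+\|u^+\|_{\mathcal H})(1+\|w\|_{\mathcal H})$.

The term with $\Phi''$ is $O(\rho^{-3})$, since $A^2D^+$ is bounded. Integrating the viscous term by parts, we find

$$
\mathsf E_n\Big[\Phi'(Y)\Big(I-2\mu\int\eta^2|\nabla\xi|^2dx-2J\Big)\Big]=O(1/\rho),\qquad I=\int A^2\operatorname{tr}D^+\frac{d^3k}{(2\pi)^3},\tag{20}
$$

uniformly in $r$. Here

$$
J=\int\eta^2\,\xi\cdot P(w\cdot\nabla\xi+\kappa)\,dx,\qquad
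\kappa(x)=\int j_r(y)\,[w(x-y)-w(x)]\cdot\nabla\zeta(x-y)\,dy .
$$

Both $w\otimes\xi$ and $\kappa$ contain only wave numbers with $k_3\in\operatorname{supp}A$. On such fields, $k_ik_s/k^2$ may be replaced by a symbol all of whose derivatives are bounded. A multiplier of this kind is bounded in the norm $\|\eta f\|_2$ uniformly in $\rho\ge1$. To see this, apply the Leibniz rule to $(1-\rho^{-2}\Delta_k)^6$ and use duality.

It follows that $P(w\cdot\nabla\xi)=w\cdot\nabla\xi+\nabla\pi$, with $\|\eta\pi\|_2\le C\|\eta\,w\otimes\xi\|_2$. Since $w$ and $\xi$ are transverse, integration by parts moves the derivative to $\eta^2$ in both terms. Thus

$$
|J|\le CY^{1/2}\big(\|\sigma\eta_1\,w\otimes\xi\|_2+\|\eta\kappa\|_2\big).\tag{21}
$$

Both norms are small in the mean because $w$ depends on only two coordinates.

For the commutator $\kappa$ (cf. [17]), apply the Schwarz inequality in $y$ and integrate first over $x_3$. This gives $\|\eta\kappa\|_2^2\le C_\rho U_rV_r$, where

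$$
U_r=r^{-2}\iint\sigma^2|j_r(y)|\,|w(x-y)-w(x)|^2\,dy\,dx_\perp,\qquad
V_r=\sup_{x_\perp}\int\frac{\eta_1(y)^2|\nabla\zeta(y)|^2}{(1+|x_\perp-y_\perp|/r)^2}\,dy .
$$

We have $\mathsf E_nU_r\le C\,\mathsf E_n|\nabla w|^2$. The quantity $V_r$ is dominated by $\|\eta_1\nabla\zeta\|_2^2$, and tends to zero with $r$ by absolute continuity of the integral. We can therefore choose $r=r(\rho)\to0$ so that $\mathsf E_n\|\eta\kappa\|_2\to0$ as $\rho\to\infty$.

For the other norm, let $[f]$ denote the supremum of $\|f\|_{L^4}$ over the unit lattice squares of the plane. The two-dimensional Sobolev inequality on each square gives

$$
\|\sigma\eta_1\,w\otimes\xi\|_2\le C\,[\sigma w]\,\|\eta_1\xi\|_{H^1},\qquad\mathsf E_n\|\eta_1\xi\|_{H^1}^2\le C .
$$

It remains to prove that

$$
\mathsf E_n[\sigma w]^2\to0\qquad(\rho\to\infty).\tag{22}
$$

The part of $w$ with $|k|>2^{-l_0}$ is the sum of a homogeneous field and a random constant. The constant contributes $O(\rho^{-2})$. Let $X$ be the $L^4$ norm of the homogeneous field on one square, so that $\mathsf E_nX^2<\infty$. For the squares on which this norm exceeds $t$, bound the supremum by a sum. The contribution to (22) is then at most

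$$
t^2\rho^{-2}+C\,\mathsf E_n[X^2\mathbf 1_{X>t}],
$$

which tends to zero as $\rho\to\infty$ and then $t\to\infty$.

Next let $w_l$ be the part of $w$ carried by the shell $2^{-l}<|k|\le2^{1-l}$ in (13). Then $\mathsf E_n|w_l(x)|^2\le C\gamma_l^2\min(2^l,1+|x_\perp|)^2$. With $s=\min(2^l,\rho)$, the norms on the plane satisfy

$$
\mathsf E_n\|\sigma w_l\|_2^2\le C\gamma_l^2s^2,\qquad\mathsf E_n\|\nabla^2(\sigma w_l)\|_2^2\le C\gamma_l^2s^{-2}.
$$

Agmon's inequality $\|f\|_\infty^2\le C\|f\|_2\|\nabla^2f\|_2$ on $\mathbb R^2$ gives $\mathsf E_n[\sigma w_l]^2\le C\gamma_l^2$, uniformly in $\rho$. The shells with $l>l_0$ thus contribute at most $C(\sum_{l>l_0}\gamma_l)^2$. By (14) this is arbitrarily small, which proves (22).

Since $Y\le2T$ on the support of $\Phi'$, we now have $\mathsf E_n|\Phi'(Y)J|\to0$. The variables $\int\eta^2|\nabla\xi|^2dx$ are uniformly integrable, being bounded by a constant times averages of the homogeneous integrable field $|\nabla\zeta|^2$. Also $\operatorname{Prob}\{Y>T\}\le C/T$. Letting $\rho\to\infty$ and then $T\to\infty$ in (20) gives $2\mu\,\mathsf E_n|\nabla\zeta|^2=I$. Finally let $A^2$ increase to 1 on $k_3\ne0$:

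$$
2\mu\,\mathsf E_n|\nabla(u^\pm-w^\pm)|^2=\int\operatorname{tr}D^\pm\frac{d^3k}{(2\pi)^3}.\tag{23}
$$

**The limiting spectrum for power-law pumping.** In the Elsässer variables, the dissipation is

$$
\nu|\nabla v|^2+\nu'|\nabla\theta|^2=\frac\mu2\big(|\nabla u^+|^2+|\nabla u^-|^2\big)+\mu'\,\nabla u^+:\nabla u^- .
$$

The waves and the slow fields have disjoint spectra, so their mean dissipations add. For the waves, the cross term vanishes by (17). By (23), their dissipation equals $\frac14\int\operatorname{tr}(D^++D^-)\,d^3k/(2\pi)^3=W$.

By (3), no dissipation is left for the slow fields. Since $\nu,\nu'>0$, it follows that $w^+=w^-=0$.

Now put $\varphi_t=e^{t\mu\Delta}\varphi$ and $\Psi(t)=\mathsf E_ne^{i(u^+,\varphi_t)}$. Equation (19) becomes $\Psi'=\frac12Q(\varphi_t)\Psi$, with $\Psi(\infty)=1$. Hence $u^+$ is centered and Gaussian, with spectral density $D^+/2\mu k^2$. Likewise $u^-$ has density $D^-/2\mu k^2$. By (17) the two fields are uncorrelated. Both $v$ and $\theta$ therefore have the limiting spectrum

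$$
E_*(k)=\frac{D_1k^{1-2\varepsilon}+D_2k^{1-2\varepsilon'}}{4\pi^2(\nu+\nu')},\qquad k<k_{\max}.\tag{24}
$$

Fatou's lemma, applied to smooth band filters supported in $0<|k|<K$, gives for $K<k_{\max}$

$$
\liminf_{m\to0}\Omega_\theta(K)\ge2\int_0^Kk^2E_*(k)\,dk\ge\frac{D_2\,K^{4-2\varepsilon'}}{2\pi^2(\nu+\nu')(4-2\varepsilon')}.\tag{25}
$$

## 3. Discussion of the results

The assumption (6) bounds the left side of (25) by $C_0K^{6-2\varepsilon'-\Delta_\omega}$. Since $\Delta_\omega<2$, the two estimates are incompatible at small $K$. This gives the main result.

**Theorem 1.** *Let the pumping be (2), and let the exponents satisfy (5) and (7). For every $C_0$ and every $k_0>0$ there are $k_1>0$ and $m_1>0$ with the following property. In every stationary state with $m<m_1$, there is a wave number $K\in[k_1,k_0]$ at which*

$$
\Omega_v(K)>C_0K^{2+2\Delta_v}\qquad\text{or}\qquad\Omega_\theta(K)>C_0K^{2+2\Delta_\theta}.
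$$

Indeed, otherwise there would be states with $m<1/l$, for all large integers $l$, obeying both upper bounds on $[1/l,k_0]$. They would satisfy (6), which is impossible.

The number $k_0$ may be taken arbitrarily far below the dissipative wave numbers, while $K/m\to\infty$. The function $\Omega_\phi(K)$ also counts the largest eddies, but they can carry the excess only if their energy is of the laminar order $L^2$. If the mean energy is $o(L^2)$, one can choose $\lambda_m\to\infty$ with $\Omega_\phi(\lambda_mm)\to0$. Summation over octaves then shows that the octave energies of $v$ or of $\theta$, divided by $k^{2\Delta_\phi}$, are unbounded on $\lambda_mm\le k\le k_0$. The scaling thus fails inside the inertial range.

For large-scale pumping the right side of (23) is zero, so $u^\pm=w^\pm$ in every limit. This gives the second result.

**Theorem 2.** *Let the pumping be large-scale. Suppose that a sequence of stationary states obeys (6) with $\varepsilon'=2$ and some $0<\Delta_\omega<2$, for example with the Kolmogorov values $\Delta_\omega=2/3$, $\Delta_v=\Delta_\theta=-1/3$. Then $|B|\to\infty$ in probability, and for all fixed $s$ and $R$*

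$$
\int_{|x|\le R}|\phi(x+sn)-\phi(x)|^2dx\to0\quad\text{in probability},\qquad\phi=v,\theta .
$$

So either the Kolmogorov bounds fail as $L\to\infty$, or all increments along the local field disappear. A universal state with nonzero increments in all directions is excluded in both cases. The second alternative agrees with the local anisotropy proposed by Goldreich and Sridhar [18]. Theorem 2 does not decide which alternative occurs.

The cases covered are collected in Table I. In the region of Theorem 1, the nonuniversality inferred in [5] from one-loop dimensions holds for the full nonlinear equations. It holds at every magnetic Prandtl number and for every admissible cross correlator, and the stability of the RG fixed points plays no role. The effect is specific to MHD: by (8) a large uniform velocity drops out of the equal-time statistics, whereas by (16) a large uniform magnetic field imposes the additional symmetry (17).

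The results have the following limits.

- The spectrum (24) was derived under an assumption that it refutes, so it is not asserted to be the true one.
- No rate of growth of the amplitudes is obtained. By (3), a negative power of $m$ at fixed $k$, $\nu$ and $\nu'$ could in any case be only an intermediate asymptotic law.
- The limit $m\to0$ is taken at fixed $\nu,\nu'$. This excludes scaling that is uniform over the inertial range, but does not determine the scaling function obtained by letting $\nu,\nu'\to0$ first.
- Condition (7) is more restrictive than the one-loop estimate $a\varepsilon>1$ obtained in [5] from the operator $\theta^2$. It also does not include the leading-order value $\Delta_\omega=2$ of the magnetic regime.

**Table I.** Cases covered by the theorems.

| Pumping and scaling | $\Delta_\omega$ | Region | Conclusion |
|---|---|---|---|
| Power law, kinetic exponents, $a=1$ | $2-2\varepsilon/3$ | $3/2<\varepsilon<2$ | (6) is false |
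| Power law, kinetic exponents | $2-2\varepsilon/3$ | $\varepsilon<2$, $\ \max(1+\varepsilon/3,\,2-\varepsilon/3)<a\varepsilon<2$ | (6) is false |
| Power law, any exponents (5) | $4-2a\varepsilon<\Delta_\omega<2a\varepsilon-2$ | $\varepsilon<2$, $\ 3/2<a\varepsilon<2$ | (6) is false |
| Large-scale | $0<\Delta_\omega<2$ | positive magnetic input | (6) is false, or the limit is constant along $n$ |
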